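\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\thetatwo}{\ensuremath{\Theta_2^p}}
\newcommand{\deltatwo}{\ensuremath{\Delta_2^p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\hfill$\Box$\bigskip}
\newcommand{\prob}[3]{\begin{description}
\item[Name:] #1 \item[Given:] #2 \item[Question:] #3
\end{description}}

\title{Hard High-Multiplicity Elections with Few Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An election can be given as a list of voters, or in high-multiplicity representation, where each distinct vote comes with a binary count. Fitzsimmons and Hemaspaandra asked whether any natural election problem is in P for the first representation and NP-hard for the second. We show that this happens for the single transferable vote with the Droop quota and fractional surplus transfers. With five candidates and three seats, unweighted manipulation, bribery, control by adding voters, control by deleting voters, and the margin of victory problem are all NP-complete, and the hardness does not depend on how ties are broken. With four candidates and two seats, these problems are at least as hard as factoring and are NP-hard under zero-error randomized reductions. With three candidates, or with one seat and any fixed number of candidates, they are in P. We also settle two further questions of the same authors. High-multiplicity winner determination is \thetatwo-complete for Dodgson elections and \deltatwo-complete for Young elections, and the latter gives a high-multiplicity problem that is harder than its weighted version, unless $\thetatwo=\deltatwo$.
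\end{abstract}

\section{Introduction}

A typical public election has few candidates and a great many voters. Its data is best stored by recording how often each vote was cast, and a good algorithm should run in time polynomial in the length of these counts. Fitzsimmons and Hemaspaandra~\cite{FH19} studied this \emph{high-multiplicity representation}. They carried a wide range of polynomial-time algorithms over to it, and they needed an artificial election system to exhibit an increase from \p\ to \np-complete. They asked whether a natural example exists.

A fixed number of candidates looks like the least promising place to find one. In that setting, unweighted manipulation, bribery, and control are routinely solved by Lenstra's algorithm~\cite{Len83} for integer linear programs with a fixed number of variables~\cite{FHH09,FH19}, and there are general frameworks that do so for whole classes of rules~\cite{FHH11,Yan14,KKM18}. The classical hardness results for few candidates rely on a long list of weighted voters~\cite{CSL07}.

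We show that few candidates and unweighted voters are enough for hardness under the single transferable vote (STV), versions of which elect legislatures and councils in Australia, Ireland, Scotland, and elsewhere (see~\cite{Tid95,BES26}). Our main result is that, for every fixed number $s\ge3$ of seats and every fixed number $m\ge s+2$ of candidates, high-multiplicity manipulation, bribery, control by adding voters, control by deleting voters, and the margin of victory problem are \np-complete (Theorem~\ref{t:main}). In standard representation all five are in \p. For five candidates, our hard manipulation instances consist of just eleven integers.

The source of the hardness is that STV passes on a winner's surplus at a fractional value, which is a nonlinear function of the vote counts. Two such transfers can express a quadratic congruence. A single transfer can express divisibility, and this makes four candidates and two seats as hard as factoring, and \np-hard under randomized reductions (Theorem~\ref{t:two}). With fewer candidates or fewer seats the problems are in \p\ (Theorem~\ref{t:easy}).

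Earlier hardness results for STV use many candidates~\cite{BO91,Xia12} or weighted voters~\cite{CSL07}. Blom, Stuckey, and Teague~\cite{BST17} and Blom et al.~\cite{BES26} bound the margins of multi-seat elections, for use in audits, with mixed-integer nonlinear programs. Our results show that this nonlinearity is a real computational obstacle. Elkind et al.~\cite{EGO19} give a recounting problem that for three candidates is \np-complete with binary counts and in \p\ with unary counts. Its input is an unbounded list of districts, each recounted as a whole, so the districts act as weights. Fitzsimmons and Hemaspaandra also posed their question for scheduling, where Kouteck\'y and Zink~\cite{KZ20} have since shown that high-multiplicity makespan minimization on uniform machines is \np-hard for six job lengths.

Two other questions from~\cite{FH19} are the exact complexity of high-multiplicity winner determination for Dodgson and Young elections, and whether a high-multiplicity problem can be harder than its weighted version. We answer both in Section~\ref{s:young}.

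\section{Preliminaries}

An election has $m$ candidates and $n$ voters, and each vote is a total order of the candidates. In \emph{standard representation} the voters are listed one at a time. In \emph{high-multiplicity representation} each distinct vote $v$ is listed once, with its count $\kappa(v)$ in binary. We write $\kappa\times(a>b>\cdots)$ for $\kappa$ copies of a vote.

We use STV with the Droop quota and weighted inclusive Gregory transfers, as in~\cite{BES26}, with exact arithmetic. There are $s$ seats, $1\le s<m$, and the \emph{quota} is
\[Q=\lfloor n/(s+1)\rfloor+1.\]
A candidate is \emph{continuing} until it is elected or eliminated. Each vote has a \emph{value}, initially $1$, and is held by its highest-ranked continuing candidate. The \emph{tally} of a candidate is the total value that it holds. Until $s$ candidates are elected, each round applies the first applicable rule below.
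\begin{enumerate}
\item If there are only as many continuing candidates as open seats, elect them all.
\item If some tallies are at least $Q$, elect all candidates with such a tally. When a candidate with tally $T$ is elected, multiply the value of each vote it holds by the \emph{transfer value} $1-Q/T$. These votes then carry the \emph{surplus} $T-Q$ to the continuing candidates.
\item Eliminate a candidate with the smallest tally.
\end{enumerate}
Since $(s+1)Q>n$, at most $s$ candidates ever reach the quota. A \emph{count} is a run of this procedure with some choice for each tie in the third rule. A candidate is a \emph{winner} if some count elects it.

Suppose that one seat is open and two candidates are continuing. They cannot both have a quota. So a candidate takes the seat in some count if and only if it holds at least half of the remaining value, and it does so in every count if it holds more than half.

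\subsection{Manipulative Actions}

We consider five problems, in all of which $m$ and $s$ are fixed. The first is constructive unweighted coalitional manipulation.

\prob{STV-CUCM}{Voters $V$, a number $k$, and a candidate $p$.}{Can $k$ further votes be chosen so that $p$ is a winner when they are added to $V$?}

The number $k$ is in unary for standard representation and in binary for high-multiplicity representation. Three other problems have the same goal and different actions. In \emph{control by adding voters} (CCAV) we add at most $k$ voters from a given collection of unregistered voters. In \emph{control by deleting voters} (CCDV) we delete at most $k$ voters. In \emph{Bribery} we replace the votes of at most $k$ voters by arbitrary votes. The last problem is the decision version of computing the margin of victory.

\prob{STV-Margin}{Voters $V$, a number $k$, and a set $W$ of $s$ candidates (the announced outcome).}{Can at most $k$ votes be replaced so that some count elects a set other than $W$?}

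We call these \emph{the five STV problems}. None of them involves weights or prices.

\subsection{Computational Complexity}

Reductions are polynomial-time many-one unless we say otherwise. A \emph{zero-error randomized reduction} always outputs an equivalent instance and runs in expected polynomial time. A problem that is \np-hard under such reductions is not in \p\ unless $\np={\rm ZPP}$. The class \deltatwo\ is $\p^{\np}$, and \thetatwo\ is its subclass in which all oracle queries are asked in parallel.

Our STV hardness proofs start from the \np-complete problem Subset Sum. We are given positive integers $\alpha_1,\dots,\alpha_h$ with sum $A$ and an integer target $1\le\beta\le A$, and we ask whether $\alpha(I)=\sum_{i\in I}\alpha_i$ equals $\beta$ for some set $I$.

\section{Polynomial-Time Cases}

\begin{observation}\label{o:standard}
For all fixed $m$ and $s$, the five STV problems are in \p\ for standard representation and in \np\ for high-multiplicity representation.
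\end{observation}

Indeed, the election that results from an action is described by $m!$ integers. From these we can check that the action is allowed, and we can carry out all counts with a constant number of arithmetic operations. In standard representation there are polynomially many descriptions to try. In high-multiplicity representation we guess one.

For three candidates and two seats we need a theorem from a recent preprint of Ari and Hildebrand~\cite{AH26}: in every fixed dimension, a rational quadratic polynomial can be minimized over the integer points of a rational polytope, or the absence of such points detected, in polynomial time. It is used nowhere else in this paper.

\begin{theorem}\label{t:easy}
Let $m$ be fixed. If $s=1$ or $m\le3$, the five STV problems are in \p\ for high-multiplicity elections.
\end{theorem}

\begin{proofs}
Take integer variables for the number of votes of each type that are removed, for the number of each type that are added, and for the quota. The allowed actions, together with the conditions $(s+1)(Q-1)\le n\le(s+1)Q-1$, define a polytope of fixed dimension. There are constantly many sequences of elections and eliminations. For each sequence with a desired outcome, we test whether some integer point realizes it.

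If $s=1$, no surplus is transferred before the count ends. All conditions are then linear, and Lenstra's algorithm~\cite{Len83} applies.

Let $m=3$ and $s=2$. The conditions for the first round are linear, and that round determines the outcome unless exactly one candidate $a$ reaches the quota. In that case let $T$ be its tally, let $n_b$ and $n_c$ be the first-round tallies of the other two candidates, and let $n_{ab}$ and $n_{ac}$ be the numbers of votes that begin with $a>b$ and $a>c$. Then $b$ can take the second seat if and only if
\[T(n_b-n_c)+(T-Q)(n_{ab}-n_{ac})\ge0.\]
We maximize the left-hand side subject to the linear conditions, using~\cite{AH26}.
\end{proofs}

\section{Manipulation as Balancing Surpluses}\label{s:balance}

How can arithmetic enter an election? Suppose that $p$ can beat $b$ in the last round but cannot beat $c$, and that $b$ trails $c$ by one vote. The supporters of $p$ must lift $b$ to the level of $c$. If the last round is also close, they cannot afford to lift $b$ any higher. Now let a fourth candidate be elected with $Q+u$ votes, of which $Y$ pass to $b$. The value that $b$ receives is exactly one when
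\[\frac{Yu}{Q+u}=1,\qquad\mbox{that is, when}\qquad (Y-1)\,u=Q.\]
So the manipulators have to factor the quota.

Forcing an exact tally with three candidates is in the spirit of the weighted hardness proof of Conitzer, Sandholm, and Lang~\cite{CSL07}. In this section we combine it with surplus transfers, and reduce a purely numerical problem to each of the five STV problems.

Fix $s\ge2$. A \emph{load} is a list of nonnegative integers $X_j,Y_j,Z_j$ for $1\le j\le s-1$. These will count the votes that the $j$th elected candidate passes to each of three recipients. Given integers $Q$, $y$, and $z$, let $T_j=X_j+Y_j+Z_j$ and $\tau_j=1-Q/T_j$, and let
\[\eta=\sum_jY_j\tau_j-y,\qquad \zeta=\sum_jZ_j\tau_j-z.\]
As long as all $T_j$ exceed $Q$, both $\eta$ and $\zeta$ are nondecreasing in each entry of the load and nonincreasing in $Q$. For $\theta\in\{+1,-1\}$, a \emph{$\theta$-step} adds $\theta$ to one entry, which must stay nonnegative.

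\prob{$(s,\theta)$-Balance}
{Positive integers $Q$ and $k$, integers $y$ and $z$, and an initial load, all in binary, such that
\begin{itemize}
\item[(B1)] $Q\equiv\lceil s/2\rceil\pmod 2$,
\item[(B2)] $2k<T_j-Q\le Q/(1000s)$ and $Y_j+Z_j\le Q/100$ for all $j$, and
\item[(B3)] $|\eta|<1/4$ and $|\zeta|<1/4$.
\end{itemize}}
{Can at most $k$ $\theta$-steps produce a load with $|\eta|\le-\theta\zeta$?}

A solution is \emph{strict} if $|\eta|<-\theta\zeta$. Note that (B2) and (B3) imply $sk<Q/2000$ and $0\le y,z\le Q/500$.

Our two constructions begin in the same way. The candidates are $a_1,\dots,a_{s-1}$, three candidates $b,c,p$, and $m-s-2$ padding candidates. A vote that ends in ``$\cdots$'' continues with the missing members of $\{b,c,p\}$ and then with everyone else. Exactly $T_j$ of the given voters rank $a_j$ first. After any allowed action, the election has $n'$ voters and a quota $Q'$ with $|Q'-Q|\le k$, and each of $b,c,p$ holds more than $Q/3$.

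By (B2), every $a_j$ is then elected in the first round, and the surpluses total at most $Q/1000+sk\le Q/500$. The padding candidates hold only newly supplied votes, of total value at most $k$, so they are eliminated next. Unless one of $b,c,p$ has reached the quota by then, we arrive at the \emph{endgame}, in which these three compete for one seat. We write $t_b,t_c,t_p$ for their tallies at the start of the endgame. These sum to
\[S=n'-(s-1)Q'.\]

\begin{lemma}\label{l:add}
For $s\ge2$ and $m\ge s+2$, $(s,+1)$-Balance reduces to high-multiplicity STV-CUCM and STV-CCAV. A strict solution gives an action after which every count elects $p$.
\end{lemma}

\begin{proofs}
Let $G=\lfloor0.6Q\rfloor$ and $n^*=(s+1)Q-2$. The quota for $n^*$ voters is $Q$. For each $j$ take the voters
\[X_j\times(a_j>p>\cdots),\quad Y_j\times(a_j>b>c>\cdots),\quad Z_j\times(a_j>c>b>\cdots).\]
Take also
\begin{gather*}
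(G-y)\times(b>c>\cdots),\qquad (Q-1-G-z)\times(c>b>\cdots),\\
(2G-Q+1)\times(c>p>\cdots),
\end{gather*}
and enough voters $(p>\cdots)$ to bring the total to $n^*-k$. For CUCM there are $k$ manipulators. For CCAV the limit is $k$, and the unregistered voters are $k$ copies of each of the votes above.

After any action the endgame is reached, with $t_b,t_c,t_p$ within $Q/50$ of $0.6Q$, $0.6Q$, and $0.8Q$, respectively.

Suppose that at most $k$ arbitrary votes are added and that some count elects $p$. Update the load as follows. Among the votes that rank $a_j$ first, $Y_j$ counts those held by $b$ at the start of the endgame, $Z_j$ counts those that are held by $c$ and prefer $b$ to $p$, and $X_j$ counts the rest. This load arises from the initial one by at most $k$ $(+1)$-steps. Compute $\eta$ and $\zeta$ for it with the actual quota $Q'\le Q$. By (B3) and monotonicity, $\eta+\zeta>-1/2$. If $i$ added votes reach $b$ at value $1$, then
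\[t_b=G+\eta+i,\qquad t_c\ge G+\zeta.\]
If $b$ were eliminated, $c$ would exceed the quota and take the last seat. So $c$ is eliminated, and $t_c\le t_b$. After that $b$ holds at least $t_b+(Q-1-G+\zeta)$. Since $p$ is elected,
\begin{equation}\label{e:half}
Q-1+\eta+\zeta+i\le S/2.
\end{equation}

If $n'<n^*$, then $S\le2Q-3$. This is immediate when $Q'=Q$, and when $Q'<Q$ it follows from $n'\le(s+1)Q'-1$. But $S\le 2Q-3$ contradicts (\ref{e:half}). Hence $n'=n^*$, $Q'=Q$, and $S=2Q-2$. Now (\ref{e:half}) gives $i=0$ and $\eta+\zeta\le0$, and $t_c\le t_b$ gives $\zeta\le\eta$. So $|\eta|\le-\zeta$.

Conversely, given a solution, add the vote that corresponds to each step, and add votes $(p>\cdots)$ until $k$ votes have been added. Then $t_c=G+\zeta\le G+\eta=t_b$, so we may eliminate $c$. This leaves $b$ with $Q-1+\eta+\zeta\le S/2$, and so $p$ is a winner. For a strict solution both comparisons are strict.
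\end{proofs}

\begin{lemma}\label{l:delete}
For $s\ge2$ and $m\ge s+2$, $(s,-1)$-Balance reduces to high-multiplicity STV-CCDV, STV-Bribery, and STV-Margin. A strict solution gives an action after which every count elects $p$.
\end{lemma}

\begin{proofs}
Let $G=(Q-\lceil s/2\rceil)/2$, which is an integer by (B1), and let $n^*=(s-1)Q+4G$. Since $(s+1)Q-n^*\in\{s,s+1\}$, the quota for $n^*$ voters is $Q$. For CCDV take, for each $j$, the voters
\[X_j\times(a_j>b>\cdots),\quad Y_j\times(a_j>c>p>\cdots),\quad Z_j\times(a_j>p>b>\cdots).\]
Take also
\[(G-y)\times(c>p>\cdots),\qquad(G-z)\times(p>b>\cdots),\]
and enough voters $(b>\cdots)$ to bring the total to $n^*+k$. For Bribery and Margin, omit $k$ of the voters $(p>b>\cdots)$, which leaves $n^*$ voters. The limit is always $k$, and $W=\{a_1,\dots,a_{s-1},b\}$.

Consider a count after any allowed action. Either $b$ is elected without an elimination among $b,c,p$, or such an elimination occurs with $t_b,t_c,t_p$ within $Q/50$ of $Q$, $Q/2$, and $Q/2$. In the second case $c$ or $p$ is eliminated, and eliminating $p$ gives $b$ a quota. So the count elects $W$ or elects $p$, and it can elect $p$ only if
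\begin{equation}\label{e:need}
t_c\le t_p\qquad\mbox{and}\qquad t_c+t_p\ge S/2.
\end{equation}
In particular, the Bribery and Margin instances have the same answer. Suppose now that $p$ is elected. We first show that the whole budget is used.

For CCDV we have $Q'\ge Q$, so (B3) and monotonicity give $t_c+t_p<2G+1/2$. If $n'>n^*$, then $S\ge4G+1$. This is immediate when $Q'=Q$. When $Q'>Q$, the bound $n'\ge(s+1)(Q'-1)$ gives $S\ge2Q'-s-1\ge2Q-s+1\ge4G+1$. This contradicts (\ref{e:need}), so exactly $k$ voters are deleted.

For Bribery we have $Q'=Q$ and $S=4G$, so (\ref{e:need}) gives $t_p\ge G$. Let $k-i$ of the new votes reach $p$ at value $1$. Then at most $i$ new votes rank some $a_j$ first. Each of them raises $\tau_j$ by at most $1/Q$ and has value at most $1/500$. Since at most $Q/100+k$ votes pass from $a_j$ to $p$, each of them raises the surplus received by $p$ by less than $1/2$. Removing old votes cannot raise that surplus. Hence $t_p<G+1/4-i+i/2$, which forces $i=0$. So exactly $k$ voters are bribed, and all their new votes reach $p$ at value $1$. (As $k\ge1$, this also shows that $W$ is the only outcome before the bribery.)

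In both cases $Q'=Q$ and $S=4G$, and the load has changed by at most $k$ $(-1)$-steps. For the new load,
\[t_c=G+\eta-i_c,\qquad t_p=G+\zeta-i_p,\]
where $i_c$ and $i_p$ count the deleted or bribed voters who ranked $c$ or $p$ first. Since $\eta+\zeta<1/2$, condition (\ref{e:need}) gives $i_c=i_p=0$, then $\eta+\zeta\ge0$ and $\eta\le\zeta$. So $|\eta|\le\zeta$.

Conversely, given a solution, select the voter that corresponds to each step, and select voters $(b>\cdots)$ until $k$ are selected. Delete them, or bribe them to vote $(p>b>\cdots)$. Then $t_c=G+\eta\le G+\zeta=t_p$ and $t_b=2G-\eta-\zeta<Q$. We may eliminate $c$, after which $p$ holds $2G+\eta+\zeta\ge S/2$. For a strict solution both comparisons are strict.
\end{proofs}

\section{Three or More Seats}

We now prove our main result.

\begin{theorem}\label{t:main}
For all fixed $s\ge3$ and $m\ge s+2$, the five STV problems are \np-complete for high-multiplicity elections. They remain \np-hard under every rule for breaking ties.
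\end{theorem}

We reduce from the following problem.

\prob{Root-In-Interval}{An odd integer $M$ and integers $D,L,U$ with $0\le D\le M$ and $1\le L\le U\le M$.}{Is there an integer $v\in[L,U]$ such that $M$ divides $v(D-v)$?}

This is a variant of the quadratic congruence problem of Manders and Adleman~\cite{MA78}. We include a short proof of its hardness, which uses their idea of encoding subsets by the Chinese remainder theorem.

\begin{lemma}\label{l:root}
Root-In-Interval is \np-hard.
\end{lemma}

\begin{proofs}
Given a Subset Sum instance, let $H=A+1$. Let $q_i$ be the least power of the $i$th odd prime that is at least $8hH$, and let $M=\prod_iq_i$. Choose $r_i\in\{\lceil\alpha_iq_i/H\rceil,\lceil\alpha_iq_i/H\rceil+1\}$ coprime to $q_i$. Put $d_i=r_iM/q_i$ and $D=\sum_id_i$. Since $0\le r_i/q_i-\alpha_i/H\le1/(4hH)$, every sum $d(I)=\sum_{i\in I}d_i$ satisfies
\[\alpha(I)\le H\,d(I)/M\le\alpha(I)+1/4.\]
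In particular, all these sums lie in $[0,M)$.

We have $D\equiv d_i\pmod{q_i}$, and $d_i$ is coprime to $q_i$. So the prime power $q_i$ divides $v(D-v)$ if and only if $v\equiv0$ or $v\equiv d_i\pmod{q_i}$. By the Chinese remainder theorem, the roots of $v(D-v)$ modulo $M$ are exactly the sums $d(I)$. Let $L=\lceil\beta M/H\rceil$ and $U=\lfloor(\beta+1/2)M/H\rfloor$. Then $1\le L\le U<M$, and $d(I)\in[L,U]$ if and only if $\alpha(I)=\beta$.
\end{proofs}

\begin{lemma}\label{l:curve}
For fixed $s\ge3$ and $\theta\in\{+1,-1\}$, Root-In-Interval reduces to $(s,\theta)$-Balance. Every yes-instance is mapped to an instance with a strict solution.
\end{lemma}

\begin{proofs}
The idea is to let two transfer values move in opposite directions. Their first-order changes nearly cancel, and what remains, on a very small scale, is a quadratic polynomial with integer coefficients.

\smallskip\noindent{\bf Construction.}
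Let $N=10^4s+1$. Let $\lambda$ be the least multiple of $N$ with $\lambda\ge c_0M^3$ and $\lambda\equiv\lceil s/2\rceil\pmod2$. Here $c_0$ is a sufficiently large constant that depends only on $s$. The constants in the $O$-notation below depend on $s$ but not on $c_0$. Set
\[T=M\lambda^2,\quad Q=(1-2/N)T,\quad k=2\lambda M,\quad\Lambda=\lambda M-D,\quad K=20MN,\]
and
\[Y_1=2K\Lambda,\qquad Y_2=2KM,\qquad Z_1=K\Lambda+\theta N,\qquad Z_2=KM.\]
These last four numbers are multiples of $N$, so $y=2(Y_1+Y_2)/N$ and $z=2(Z_1+Z_2)/N$ are integers. For $j\ge3$ let $X_j=T$ and $Y_j=Z_j=0$. We describe $X_1$ and $X_2$ by the integers $v$ and $x$ for which
\[T_1=T-v,\qquad T_2=T+x.\]
The initial load has $(v,x)=(U,\lambda L-M)$ if $\theta=+1$, and $(v,x)=(L,\lambda U+M)$ if $\theta=-1$. Every load within $k$ steps of it has $|T_j-T|\le4\lambda M$ for all $j$. All numbers have polynomial length.

Condition (B1) holds because $M$ and $N$ are odd, so that $Q\equiv\lambda\pmod2$. We have $T-Q=2Q/(N-2)$, while $k$, $Y_j$, $Z_j$, and $|T_j-T|$ are all $O(\lambda M^2)=O(Q/c_0)$. So (B2) holds, the $X_j$ are positive, and every load within $k$ steps has $\tau_j\ge1/N$ for all $j$.

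Let $\varepsilon=Q/T^2$ and
\begin{equation}\label{e:f}
f(r)=\frac{rT}{T+r}=r-\frac{r^2}{T+r}=r-\frac{r^2}{T}+\frac{r^3}{T(T+r)}.
\end{equation}
Then $1-Q/(T+r)=2/N+\varepsilon f(r)$. Put $\nu=-f(-v)=v/(1-v/T)$ and $F=Mf(x)-\Lambda\nu$. For every load with the above $Y_j$ and $Z_j$,
\begin{equation}\label{e:eta}
\eta=2\varepsilon KF,\qquad\zeta=\varepsilon(KF-\theta N\nu).
\end{equation}
Initially $\nu=O(M)$ and $|F|=O(\lambda M^2)$. Since $\varepsilon\le1/(M\lambda^2)$, the initial values of $|\eta|$ and $|\zeta|$ are $O(M^2/\lambda)$, and hence less than $1/(4N)$. This gives (B3).

\smallskip\noindent{\bf Only the $X_j$ can change.}
A solution has $\theta(\eta+\zeta)\le0$. This quantity starts above $-1/(2N)$, and no $\theta$-step decreases it. A step that changes some $Y_j$ or $Z_j$ increases it by at least $1/N$. So a solution contains no such step. By (\ref{e:eta}), the condition $|\eta|\le-\theta\zeta$ therefore reads
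\begin{equation}\label{e:cond}
2K|F|+\theta KF\le N\nu.
\end{equation}

\smallskip\noindent{\bf Estimating $F$.}
Suppose that $0\le v\le5M$ and $|x|\le4\lambda M$, and let $w=x-\lambda v$. By (\ref{e:f}),
\[\Lambda\nu=\Lambda v+O(M^2/\lambda),\qquad Mf(x)=Mx-(x/\lambda)^2+O(M^2/\lambda).\]
Since $Mx-\Lambda v=Mw+Dv$, we obtain
\begin{equation}\label{e:first}
F=Mw+Dv-(x/\lambda)^2+O(M^2/\lambda).
\end{equation}
If also $|w|\le22M$, then $(x/\lambda)^2=v^2+O(M^2/\lambda)$. By the choice of $\lambda$, we then have
\begin{equation}\label{e:second}
\bigl|F-\bigl(Mw+v(D-v)\bigr)\bigr|<\frac1{100M}.
\end{equation}

\smallskip\noindent{\bf From a solution to a root.}
By (\ref{e:cond}), $K|F|\le N\nu$. Hence $0\le v\le\nu$ and $F\ge-\nu$. Since $f(x)\le x\le4\lambda M$, we get $(\Lambda-1)\nu\le4\lambda M^2$, and so $\nu\le5M$. It follows that $|F|\le5MN/K=1/4$. Now (\ref{e:first}) gives $M|w|\le5M^2+16M^2+1$, so $|w|\le22M$. By (\ref{e:second}), the integer $Mw+v(D-v)$ has absolute value less than $1$. So it is zero, and $M$ divides $v(D-v)$.

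If $\theta=+1$, then $v\le U$ and $\lambda v+w\ge\lambda L-M$. Since $\lambda>23M$, the second inequality gives $v\ge L$. If $\theta=-1$, then $v\ge L$ and $\lambda v+w\le\lambda U+M$, which gives $v\le U$.

\smallskip\noindent{\bf From a root to a strict solution.}
Let $v\in[L,U]$ be a root. Put $w=v(v-D)/M$ and $x=\lambda v+w$. Since $|w|\le M$, we have $\lambda L-M\le x\le\lambda U+M$. So the load $(v,x)$ is reached by at most $\lambda M+3M\le k$ $\theta$-steps. By (\ref{e:second}), $3K|F|<0.6N<N\nu$. Hence (\ref{e:cond}) holds strictly.
\end{proofs}

Observation~\ref{o:standard} and Lemmas~\ref{l:add}, \ref{l:delete}, \ref{l:root}, and~\ref{l:curve} give \np-completeness. In a yes-instance, some action succeeds in every count. In a no-instance, no action succeeds in any count. So the reductions are correct however ties are broken, and Theorem~\ref{t:main} follows.

\section{Two Seats}

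With two seats there is only one surplus, so we return to the example at the start of Section~\ref{s:balance}.

\begin{theorem}\label{t:two}
For $s=2$ and every fixed $m\ge4$, the five STV problems are \np-hard under zero-error randomized reductions for high-multiplicity elections. Moreover, integers can be factored in deterministic polynomial time with an oracle for any one of them.
\end{theorem}

Here we do use ties. It suffices that they are broken in a fixed order that eliminates $c$ before $b$ and $b$ before $p$. We reduce from the following problem.

\prob{Divisor-In-Interval}{An odd positive integer $Q$ and integers $L,U$ with $\sqrt Q\le L<U\le1.01L$ and $U\le Q/10^4$.}{Does $Q$ have a divisor in $[L,U]$?}

\begin{lemma}\label{l:hyperbola}
For $\theta\in\{+1,-1\}$, Divisor-In-Interval reduces to $(2,\theta)$-Balance.
\end{lemma}

\begin{proofs}
For $u>0$ let $Y(u)=Q/u+1$ and $X(u)=Q+u-Y(u)$. The function $Y$ is strictly decreasing and $X$ is strictly increasing. Let $\Delta=U-L$, $k=2\Delta$, $y=1$, and $z=0$. The initial load $(X_1,Y_1,Z_1)$ is
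\[(\lceil X(L)\rceil,\lceil Y(U)\rceil,0)\ \mbox{ if }\theta=+1,\qquad(\lfloor X(U)\rfloor,\lfloor Y(L)\rfloor,0)\ \mbox{ if }\theta=-1.\]
We have $0\le Y(L)-Y(U)=Q\Delta/(LU)\le\Delta$. So the initial surplus $u_0=T_1-Q$ lies in $[L-\Delta,L+2]$ in the first case and in $[U-2,U+\Delta]$ in the second. The assumptions imply $L\ge10^4$, $Y(U)\ge10^4$, and $\Delta\le L/100$. Hence $u_0$ is within two percent of $L$, and $Y_1$ is within two percent of $Y(L)$. As $Y(L)\cdot L/(Q+L)=1$, conditions (B1)--(B3) follow.

Since $\zeta=Z_1\tau_1$, a solution has $Z_1=0$ in both cases, and therefore $\eta=0$. For a load with $Z_1=0$ and surplus $u$, the equation $\eta=0$ says that $(Y_1-1)u=Q$. So the possible solutions are the loads $(X(u),Y(u),0)$ with $u$ a divisor of $Q$. By the monotonicity of $X$ and $Y$, such a load can be reached by $\theta$-steps if and only if $L\le u\le U$. The number of steps is then $|u-u_0|\le k$.
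\end{proofs}

The hardness of finding a divisor in an interval is known. Arora and Barak~\cite[notes to Chapter~2]{AB09} attribute it to Alon and Kilian, and Shor has described a randomized reduction on Theoretical Computer Science Stack Exchange. We give a proof in order to obtain our side conditions.

\begin{lemma}\label{l:divisor}
Divisor-In-Interval is \np-hard under zero-error randomized reductions.
\end{lemma}

\begin{proofs}
Append $h+1$ zeros to a Subset Sum instance. We now have $g=2h+1$ numbers, and we may ask for exactly $h+1$ of them with sum $\beta$. Let $H=c_1(A+1)^2$ for a sufficiently large absolute integer constant $c_1$, and let $R=(4gH)^3$. For each $i$ find a prime
\[\pi_i=R(1+e_i)\qquad\mbox{with}\qquad\alpha_i\le He_i\le\alpha_i+1/(4g).\]
The allowed interval has length $R^{2/3}$ and lies in $[R,2R]$. By Huxley's theorem~\cite{Hux72}, $[x,x+\ell]$ contains $(1+o(1))\ell/\ln x$ primes when $x^{0.6}\le\ell\le x$. So random sampling with a deterministic primality test~\cite{AKS04} finds $\pi_i$ in expected polynomial time.

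Let $Q=\prod_i\pi_i$. Its divisors are the products $\pi(I)=\prod_{i\in I}\pi_i$. For $E=\sum_{i\in I}e_i\le(A+1)/H$ we have $1+E\le\prod_{i\in I}(1+e_i)\le1+E+E^2$ and $E^2\le1/(4H)$. So
\[1+\alpha(I)/H\le\pi(I)/R^{|I|}\le1+(\alpha(I)+1/2)/H<2.\]
Let $L=R^{h+1}(1+\beta/H)$ and $U=R^{h+1}(1+(\beta+1/2)/H)$, which are integers. Then $\pi(I)\in[L,U]$ if and only if $|I|=h+1$ and $\alpha(I)=\beta$. The side conditions hold because $H$ is large and $R^{2h+1}\le Q\le2R^{2h+1}$.
\end{proofs}

Lemmas~\ref{l:add}, \ref{l:delete}, \ref{l:hyperbola}, and~\ref{l:divisor} prove the first part of Theorem~\ref{t:two}. To factor an integer, first remove its prime factors below $10^4$. The remaining number $Q$ is composite if and only if it has a divisor in $[\sqrt Q,Q/10^4]$. Cover this range by $O(\log Q)$ intervals with $U\le1.01L$, and locate a divisor by binary search with the oracle, testing single integers directly. Repeating this on the two factors proves the second part.

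\section{Dodgson and Young Elections}\label{s:young}

In this section the number of candidates is unbounded. The \emph{Dodgson score} of $c$ is the least number of swaps of adjacent candidates in the votes after which $c$ beats every other candidate by a majority. The \emph{Young score} of $c$ is the largest number of voters that can be kept so that $c$ beats or ties every other candidate. Dodgson winners minimize the first score and Young winners maximize the second.

Both winner problems are \thetatwo-complete in standard representation~\cite{HHR97,RSV03}. Their high-multiplicity versions are in \deltatwo\ by binary search, and their exact complexity was left open in~\cite{FH19}. It turns out that the two rules behave differently.

\begin{theorem}
Dodgson-High-Multiplicity-Winner is \thetatwo-complete.
\end{theorem}

\begin{proofs}
Hardness carries over from standard representation. For membership we use the integer program of Bartholdi, Tovey, and Trick~\cite{BTT89}, whose relaxation has also been used for approximation (see~\cite{CCF12}). Fix $c$. Let $x_{v,j}\ge0$ be the number of voters with vote $v$ in which $c$ is raised by $j$ positions. We minimize $\sum jx_{v,j}$ subject to $\sum_jx_{v,j}=\kappa(v)$ for each of the $\ell$ distinct votes, and to $m-1$ inequalities stating that $c$ passes each rival sufficiently often.

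Let $\mu$ be the optimum of the linear relaxation. A basic optimal solution has at most $\ell+m-1$ positive variables. Every vote has at least one, and if it has only one then that variable is an integer. So at most $2(m-1)$ variables are fractional. Round these down, and raise $c$ to the top for the at most $2(m-1)$ voters left over. This preserves all inequalities and adds at most $2m^2$ to the cost.

The score of $c$ thus lies in $[\mu,\mu+2m^2]$, and $\mu$ is computable in polynomial time. For each candidate and each integer in its interval, ask whether the score is at most that integer. This is one round of polynomially many \np\ queries, and it determines all scores.
\end{proofs}

\begin{theorem}\label{t:young}
Young-High-Multiplicity-Winner is \deltatwo-complete.
\end{theorem}

\begin{proofs}
Given satisfiable 3cnf formulas $\phi$ and $\psi$ over $x_1,\dots,x_h$, it is \deltatwo-hard to decide whether the lexicographically largest satisfying assignment of $\phi$ is at least that of $\psi$ (see~\cite{HHR14} and its use in~\cite{FH19}). We turn each formula into a system of inequalities and then into votes.

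\smallskip\noindent{\bf The system.}
Take nonnegative integer variables $e$, $x_i$, and $\overline{x}_i$ with upper bound $1$, and variables $w_i$ and $w_i'$ for $0\le i\le h$ with upper bound $2^{i+1}$. Require that the distinct literals of each clause of $\phi$ sum to at least $e$, that $w_0=w_0'=e$, and that for $i\ge1$,
\[x_i+\overline{x}_i=e,\qquad w_i=w_i'=w_{i-1}+w_{i-1}'+x_i.\]
Apart from the bounds, these constraints are homogeneous and have coefficients in $\{-1,0,1\}$. If $e=0$, all variables vanish. The solutions with $e=1$ correspond to the satisfying assignments, and $w_i$ then has binary expansion $1x_1\cdots x_i$.

The sum of all variables in such a solution is $1+h+2\sum_iw_i$, which increases strictly with the assignment. Let ${\rm opt}(\phi)$ be its maximum. We must decide whether ${\rm opt}(\phi)\ge{\rm opt}(\psi)$. If $B$ is the sum of the upper bounds in one system, both optima are at least $B/2$.

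\smallskip\noindent{\bf Removing zero coefficients.}
Replace each variable $u$ by $18$ copies $u_q^+$ and $u_q^-$ for $q\in\mathbb Z_9$, each with the bound of $u$. Let $\rho=\sum_{u,q}(u_q^+-u_q^-)$. Require $\rho=0$, and require $\rho-2(u_q^+-u_q^-)=0$ for all $u$ and $q$. We write each equation as two inequalities. All their coefficients are $\pm1$, and together they say that $u_q^+=u_q^-$.

Changing the sign of $u_q^-$ in $\rho$ adds twice the common value of that pair, and changing the sign of $u_q^+$ subtracts it twice. So every homogeneous inequality on these common values with coefficients in $\{-1,0,1\}$ can be written with all coefficients $\pm1$. In this way, require that all copies of each variable are equal and satisfy the original system. Each inequality now says that a linear form with coefficients $\pm1$ is nonnegative.

\smallskip\noindent{\bf The election.}
There are candidates $c_\phi$ and $c_\psi$, and a block of nine candidates $r_0,\dots,r_8$ for each inequality of either system. For each copy $u_q^\pm$ in the system of $\phi$ there is a vote whose count is the bound of $u$. It ranks, in order,
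\begin{enumerate}
\item the blocks of $\phi$ in whose inequality this copy has coefficient $-1$,
\item $c_\phi$,
\item the other blocks of $\phi$, then the blocks of $\psi$, and finally $c_\psi$.
\end{enumerate}
Within every block it uses the order $r_q>r_{q+1}>\cdots>r_{q+8}$, with indices modulo $9$. The votes for $\psi$ are symmetric.

Keep any collection of voters, and give each copy the number of its voters that are kept. The margin of $c_\phi$ over a member of a block of $\phi$ is that block's linear form minus the number of $\psi$-voters kept. Since both $\rho$ and $-\rho$ occur as forms, $c_\phi$ beats or ties everyone if and only if no $\psi$-voter is kept and the system of $\phi$ holds. So the Young score of $c_\phi$ is $18\,{\rm opt}(\phi)\ge9B$, and likewise for $c_\psi$.

A block candidate $r_i$ is ranked above $r_{i-1}$ only by the $4B$ voters with $q=i$. Its Young score is therefore at most $8B$. Hence $c_\phi$ is a Young winner if and only if ${\rm opt}(\phi)\ge{\rm opt}(\psi)$.
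\end{proofs}

When each weighted voter is charged as one voter, which is the usual convention in weighted control, Young-Weighted-Winner is \thetatwo-complete~\cite{FH19}. So in this model Theorem~\ref{t:young} gives a high-multiplicity problem that is harder than its weighted version, unless $\thetatwo=\deltatwo$.

\section{Conclusions and Future Work}

Writing vote counts in binary can make a natural polynomial-time election problem \np-complete, even with five candidates and no weights. Assuming $\np\ne{\rm ZPP}$, our results decide whether the five STV problems are in \p\ for every fixed pair $(m,s)$, except when $s=m-1\ge3$. That case, in which only one candidate loses, remains open.

Several other questions suggest themselves. Is the two-seat case \np-hard under deterministic reductions? By Lemma~\ref{l:hyperbola}, it would suffice to show this for Divisor-In-Interval. Do similar results hold for sequential Phragm\'en and the Method of Equal Shares, which also divide by vote counts? Finally, our hardness results concern exact transfer values. Many statutes keep only a fixed number of decimal places, in which case one can try all possible transfer values and solve an integer linear program for each choice. The number of choices grows exponentially with the precision, and it would be useful for election audits to know how much of this cost can be avoided.

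\end{document}
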